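\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}

\title[Cyclic triple spaces]{Birational rigidity of cyclic triple spaces with points of high multiplicity}
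\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a cyclic triple cover of $\PP^{2n}$, $n\ge 2$, branched over a
hypersurface $S$ of degree $3n$. We show that $X$ is birationally superrigid if
$S$ has isolated singularities whose \L ojasiewicz exponents are less than
$3n-3$. This bound is optimal for every $n$. When the singularities of $S$ are
ordinary, of any multiplicity, we determine exactly when $X$ is birationally
superrigid, birationally rigid or rational. We also treat non-isolated
singularities and singularities with large \L ojasiewicz exponent.
\end{abstract}

\maketitle

\section{Introduction.}
\label{sec:1}

A Fano variety\footnote{We work over $\CC$.} is rationally connected, so regular
differential forms cannot show that it is nonrational. The method of maximal
singularities, which originates in \cite{IsMa71}, proves nonrationality by
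establishing one of the following much stronger properties.

\begin{definition}
\label{definition:rigidity}
Let $V$ be a Fano variety of Picard rank one with terminal $\QQ$-factorial
singularities. We call $V$ birationally rigid if every variety of this kind
birational to $V$ is isomorphic to $V$, and no birational model of $V$ is
fibered over a base of positive dimension into varieties of Kodaira dimension
$-\infty$. If in addition $\Bir(V)=\Aut(V)$, we call $V$ birationally
superrigid.
\end{definition}

Both properties are lost when the singularities become bad enough, and one
would like to know where exactly this happens. We study this question for
cyclic triple spaces. Throughout the introduction $n\ge 2$, and
$\pi:X\to\PP^{2n}$ is the cyclic triple cover branched over a hypersurface $S$
of degree $3n$. Thus $X$ is given by an equation
$$
y^{3}=f(x_{0},\ldots,x_{2n})
$$
in $\PP(1^{2n+1},n)$, where $f=0$ is the equation of $S$.

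Cheltsov proved in \cite{Ch04} that $X$ is birationally superrigid if $S$ is
nodal, and more generally if $S$ has only ordinary\footnote{A singular point of
a hypersurface is ordinary if its projectivized tangent cone is smooth. Such a
point is isolated.} double and triple points. Pukhlikov deduced from his
inequality \cite{Pu17} that triple spaces of index one, cyclic or not, with
quadratic singularities of rank at least $7$ are birationally superrigid (see
Remark~3.2 in \cite{Pu19}). General covers of higher degree are studied in
\cite{Pu04} and \cite{Pu19}. Ordinary points of high multiplicity are
considered for double spaces in \cite{Ch08}, and for hypersurfaces of large
dimension in \cite{dF17} and \cite{LiZh21}.

Our main result is stated in terms of the following classical invariant.

\begin{definition}
\label{definition:exponent}
Let $O$ be an isolated singular point of a hypersurface given by $f(x)=0$ in
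affine coordinates centered at $O$. The \L ojasiewicz exponent $\theta(O)$ is
the least number $\theta$ such that $|\nabla f(x)|\ge C|x|^{\theta}$ near $O$
for some $C>0$.
\end{definition}

For example, $\theta(O)=\mu-1$ for an ordinary point of multiplicity $\mu$, and
$\theta(O)=\max a_{i}-1$ for the singularity $\sum x_{i}^{a_{i}}=0$.

\begin{theorem}
\label{theorem:main}
Suppose that $S$ has isolated singularities, and that $\theta(O)<3n-3$ for
every singular point $O$ of $S$. Then $X$ is a factorial terminal Fano variety
of Picard rank one, $X$ is birationally superrigid, and the group $\Bir(X)$ is
finite.
\end{theorem}

There is no further condition on the type, the number or the position of the
singular points. The next theorem settles the case of ordinary singularities.

\begin{theorem}
\label{theorem:second}
Suppose that all singular points of $S$ are ordinary, and let $\mu$ be the
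largest multiplicity of a point of $S$.
\begin{enumerate}
\item If $\mu\le 3n-3$, then $X$ is birationally superrigid.
\item If $\mu=3n-2$, then $X$ is birationally rigid and $\Bir(X)$ is finite.
Choose coordinates in which
$$
f=x_{0}^{2}f_{3n-2}+x_{0}f_{3n-1}+f_{3n},
$$
where $f_{i}$ is a form of degree $i$ in $x_{1},\ldots,x_{2n}$. If $f_{3n-2}$
divides $f_{3n-1}$, then $X$ is birationally superrigid. Otherwise it is not,
and $\Bir(X)\cong\Aut(X)\times\ZZ_{2}$.
\item If $\mu=3n-1$, then $X$ is rational.
\item If $\mu=3n$, then $X$ is birational to the product of $\PP^{1}$ and a
smooth variety with trivial canonical class.
\end{enumerate}
In particular, $X$ is rational if and only if $\mu=3n-1$.
\end{theorem}

\begin{example}
\label{example:sharp}
Take general forms $f_{3n-2}$, $f_{3n-1}$, $f_{3n}$ in
Theorem~\ref{theorem:second}(2). Then $S$ has a single singular point $O$, we
have $\theta(O)=3n-3$, and $X$ is not birationally superrigid. So the bound in
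Theorem~\ref{theorem:main} is optimal for every $n\ge 2$.
\end{example}

Theorem~\ref{theorem:main} is the case $m=n$ of the following result, in which
the singular locus may have any codimension from $4$ on in $\PP^{2n}$.

\begin{theorem}
\label{theorem:third}
Suppose that for every singular point $O$ of $S$ there is an integer $m$ with
$2\le m\le n$ such that the section of $S$ by a general linear subspace of
dimension $2m$ through $O$ has at $O$ an isolated singularity with
\L ojasiewicz exponent less than $3m-3$. Then the conclusions of
Theorem~\ref{theorem:main} hold.
\end{theorem}

\begin{example}
\label{example:rank}
The condition of Theorem~\ref{theorem:third} holds at a point of multiplicity
$\mu$ if the critical locus of the leading form of the local equation has
codimension at least $2\lceil\mu/3\rceil+2$ in $\CC^{2n}$. Indeed, for
$m=\lceil\mu/3\rceil+1$ the section has an ordinary point. In particular, the
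condition holds for quadratic singularities of rank at least $4$.
\end{example}

One might hope that Theorem~\ref{theorem:second}(1) holds for all isolated
singularities. In fact it fails already in multiplicity $n$.

\begin{example}
\label{example:multiplicity-n}
For a general $c\in\CC$, put
$$
f=c\,(x_{0}^{2}x_{1}+x_{0}x_{2}^{2})^{n}+x_{1}^{3n}+\cdots+x_{2n}^{3n}.
$$
By the Bertini theorem, the singular points of $S$ lie on the cubic
$x_{0}^{2}x_{1}+x_{0}x_{2}^{2}=0$, so the only one is $O=(1:0:\cdots:0)$. In the
local coordinates $z=x_{1}+x_{2}^{2},x_{2},\ldots,x_{2n}$ it is
semi-quasihomogeneous with principal part $cz^{n}+\sum_{i\ge 2}x_{i}^{3n}$.
Hence its multiplicity is $n$, and its log canonical threshold is
$\frac{2}{3}+\frac{2}{3n}$. The divisor $x_{2n}=0$ on $X$ is canonical at
$\pi^{-1}(O)$, because $\frac{1}{3}+\frac{1}{n}+\frac{2n-2}{3n}>1$. So $X$ is
terminal by inversion of adjunction. The substitution
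$x_{0}\mapsto-x_{0}-x_{2}^{2}/x_{1}$ defines a birational involution of $X$. It
is not biregular, since it does not preserve the linear system $|-K_{X}|$.
\end{example}

Nevertheless, for large $n$ we can prove superrigidity with no bound on the
\L ojasiewicz exponent.

\begin{theorem}
\label{theorem:fourth}
Let $\sigma=\dim\Sing(S)\ge 0$. Suppose that $n\ge 3\sigma+9$ and
$$
\lct(\PP^{2n},S)\ge\frac{2n}{3(n-\sigma-3)}.
$$
Then the conclusions of Theorem~\ref{theorem:main} hold.
\end{theorem}

\begin{theorem}
\label{theorem:fifth}
If $S$ has arbitrary isolated singularities of multiplicity at most $(n-3)/8$,
then the conclusions of Theorem~\ref{theorem:main} hold.
\end{theorem}

\begin{remark}
For isolated singularities the bound in Theorem~\ref{theorem:fourth} is
$\frac{2}{3}+\frac{2}{n-3}$. By Example~\ref{example:multiplicity-n}, both its
excess over $\frac{2}{3}$ and the bound in Theorem~\ref{theorem:fifth} have the
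right order of magnitude in $n$. We have not found the optimal constants in
these two theorems. In particular, we do not know whether $(n-3)/8$ can be
replaced by $n-1$.
\end{remark}

The new ingredient in the proofs of Theorems~\ref{theorem:main},
\ref{theorem:second} and \ref{theorem:third} is
Proposition~\ref{proposition:inequality}, which applies to every divisor over
an isolated singular point of a cyclic triple cover. Its proof draws on several
earlier ideas. Projecting the self-intersection of a linear system to a
hypersurface goes back to \cite{Pu02} and \cite{dFEM03}. The comparison of the
Jacobian ideal with powers of the maximal ideal was brought into birational
rigidity in \cite{dF17}. Locating critical points among Puiseux roots is the
technique of \cite{KuLu77}, and divisors dual to valuations on a surface are a
standard tool (see \cite{FaJo04}, \cite{GiRu21}). The proof of
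Theorem~\ref{theorem:fourth} adapts the multiplier ideal method of \cite{dF17},
\cite{Zh20} and \cite{LiZh21}.

\section{Preliminary results.}
\label{sec:2}

We shall need linear sections of the varieties above, so we allow any
dimension. By a \emph{triple space} we mean a cyclic triple cover
$\pi:X\to\PP^{N}$, $N\ge 4$, branched over a hypersurface $S=\{f=0\}$ of degree
$3n$ with $\dim\Sing(S)\le N-4$. Put $H=\pi^{*}\OO_{\PP^{N}}(1)$. Then $X$ is
normal and Gorenstein, $\Sing(X)=\pi^{-1}(\Sing(S))$, and
$K_{X}\sim(2n-N-1)H$.

A \emph{movable boundary} on $X$ is an expression $M=\frac{1}{k}\MM$, where
$\MM\subset|kH|$ is a linear system without fixed components. For a prime
divisor $E$ over $X$, let $a(E)$ be its discrepancy, and put
$\ord_{E}(M)=\frac{1}{k}\ord_{E}(D)$ for a general $D\in\MM$. We say that $E$
is a \emph{maximal singularity} of $M$ if $\ord_{E}(M)>a(E)$. Such a divisor is
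exceptional. We write $M^{2}$ for the cycle $\frac{1}{k^{2}}D_{1}\cdot D_{2}$,
where $D_{1},D_{2}\in\MM$ are general.

We first recall the Noether--Fano--Iskovskikh inequality (see \cite{Co95} and
Section~4 of \cite{Ch04}).

\begin{theorem}
\label{theorem:Noether-Fano}
Suppose that $N=2n$, and that $X$ is terminal and $\QQ$-factorial of Picard
rank one. Let $\psi:X\dashrightarrow X'$ be a birational map, and let $\MM'$ be
a linear system on $X'$ such that one of the following holds:
\begin{itemize}
\item $X'$ is fibered into varieties of Kodaira dimension $-\infty$ over a base
of positive dimension, and $\MM'$ is the pull back of a very ample linear
system on the base;
\item $X'$ is a terminal $\QQ$-factorial Fano variety of Picard rank one,
$\MM'$ is very ample, and $\psi$ is not an isomorphism.
\end{itemize}
Then the movable boundary defined by the proper transform of $\MM'$ has a
maximal singularity.
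\end{theorem}

\begin{lemma}
\label{lemma:criterion}
The class group of a triple space $X$ is generated by $H$. If $N=2n$ and no
movable boundary on $X$ has a maximal singularity, then the conclusions of
Theorem~\ref{theorem:main} hold.
\end{lemma}

\begin{proof}
The affine cone $y^{3}=f$ is a hypersurface that is smooth in codimension $3$.
By Grothendieck's theorem (Expos\'e~XI, 3.14 in \cite{Gr68}) its local rings
are factorial. So its graded coordinate ring is factorial, which gives the
first claim.

The center of any exceptional divisor $E$ lies in the base locus of some
movable boundary $M$. Hence $a(E)\ge\ord_{E}(M)>0$, and $X$ is terminal. By
Theorem~\ref{theorem:Noether-Fano} it is birationally superrigid. Finally, the
automorphism group of a birationally rigid Fano variety is finite. Indeed, it
is a linear algebraic group, and a one-dimensional subgroup would make the
variety ruled.
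\end{proof}

The next two results are well known. For the first, see \cite{Co00} and
Section~3 of \cite{Ch04}. The second is Proposition~5 in \cite{Pu02}; for the
case $2l=\dim W$ see Remark~4.4 in \cite{dFEM03}.

\begin{theorem}
\label{theorem:smooth}
Let $B$ be a positive rational multiple of a linear system without fixed
components on a smooth variety $W$. If $Z$ is the center of a divisor with
negative discrepancy for $(W,B)$, then $\mult_{Z}(B)>1$, and
$\mult_{Z}(B^{2})>4$ when $Z$ has codimension at least $3$. If $(W,B)$ is not
log canonical at a point, then $B^{2}$ has multiplicity greater than $4$ at
that point.
\end{theorem}

\begin{theorem}
\label{theorem:Pukhlikov}
Let $W$ be a smooth projective hypersurface with hyperplane class $h$, and let
$\Gamma\equiv bh^{l}$ be an effective cycle on $W$, where $2l\le\dim W$. Then
$\mult_{Z}(\Gamma)\le b$ for every subvariety $Z\subset W$ of dimension at
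least $l$.
\end{theorem}

To apply the latter, we use the hypersurface
$\hat{X}=\{z^{3n}=f\}\subset\PP^{N+1}$ and the finite morphism
$\tau:\hat{X}\to X$ given by $y=z^{n}$. Note that
$\dim\Sing(\hat{X})=\dim\Sing(S)$.

\begin{lemma}
\label{lemma:smooth-points}
The center $Z$ of a maximal singularity of a movable boundary $M$ lies in
$\Sing(X)$.
\end{lemma}

\begin{proof}
Suppose not. If $Z$ has codimension at least $3$, intersect $M^{2}$ with $N-2$
general members of $|H|$ through a general point of $Z$. This gives
$\mult_{Z}(M^{2})\le H^{N}=3$, contrary to Theorem~\ref{theorem:smooth}. If $Z$
has codimension $2$, take a general three-dimensional linear section $W$ of
$\hat{X}$. It is smooth and meets $\tau^{-1}(Z)$ in a curve, along which
$\tau^{*}(M)|_{W}$ has multiplicity greater than $1$. This contradicts
Theorem~\ref{theorem:Pukhlikov}.
\end{proof}

\begin{lemma}
\label{lemma:sections}
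Let $Z\subset X$ be the center of a maximal singularity of $M$, and let $c$ be
its codimension. Let $P\in Z$ be a general point, and let $L$ be a general
linear subspace of dimension $r$ through $\pi(P)$, where $4\le r\le c$. Then
$Y=\pi^{-1}(L)$ is a triple space, and $M_{Y}=M|_{Y}$ is a movable boundary
that has a maximal singularity whose center contains $P$. If $r<c$, then
$(Y,M_{Y})$ is not log canonical at $P$.
\end{lemma}

\begin{proof}
By the Bertini theorem, $Y$ is a triple space and $M_{Y}$ is movable. If $r=c$,
then $L$ is a general linear subspace of its dimension. So a log resolution of
$(X,M)$ restricts to a log resolution of $(Y,M_{Y})$ with the same
discrepancies, and $M_{Y}$ has a maximal singularity with center $P$. Adding to
the boundary a member of $|H|$ through $P$ lowers the discrepancy of this
divisor by at least $1$, which gives a pair that is not log canonical at $P$.
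The case $r<c$ now follows by repeated inversion of adjunction \cite{Ka07}.
\end{proof}

\section{The main inequality.}
\label{sec:3}

Let $X$ be a triple space, $O$ an isolated singular point of $S$, and
$\theta=\theta(O)$. Let $E$ be a prime divisor over $X$ whose center is the
point $\pi^{-1}(O)$, and put $v=\ord_{E}$. In this section
$x_{1},\ldots,x_{N}$ are affine coordinates centered at $O$, and $y^{3}=f(x)$
is the affine equation of $X$.

Let $\OO_{E}$ be the valuation ring of $v$, with uniformizer $t$. Extend the
partial derivatives $\partial_{i}=\partial/\partial x_{i}$ to $\CC(X)$. Let
$\Theta$ be the $\OO_{E}$-module of vector fields that are regular and tangent
to $E$ at its generic point. Every $\partial\in\Theta$ satisfies
$v(\partial h)\ge v(h)$ for all $h\in\CC(X)$. In particular,
$\Theta\subset\bigoplus t\,\OO_{E}\partial_{i}$. By the theorem on elementary
divisors, there are a basis $\eta_{1},\ldots,\eta_{N}$ of
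$\bigoplus\OO_{E}\partial_{i}$ and integers
$$
1\le\delta_{1}\le\delta_{2}\le\cdots\le\delta_{N}
$$
such that $t^{\delta_{1}}\eta_{1},\ldots,t^{\delta_{N}}\eta_{N}$ is a basis of
$\Theta$. Our aim is the following estimate.

\begin{proposition}
\label{proposition:inequality}
The number
$$
\gamma=a(E)+1-\sum_{i=1}^{N-1}\delta_{i}+\frac{2}{3}\lfloor\theta\delta_{1}\rfloor
$$
is positive, and $v(M)^{2}\le 3\gamma\delta_{N-1}$ for every movable boundary
$M$ on $X$.
\end{proposition}

The plan is to restrict $M$ to the triple cover of a generic line through the
generic arc of $E$. This cover is a normal surface over a ring of power series,
and we estimate intersection numbers on it. Put
$$
\rho=v(f)-\lfloor\theta\delta_{1}\rfloor\in\ZZ.
$$

\begin{lemma}
\label{lemma:deltas}
We have $\delta_{1}=\min v(x_{i})$ and $\gamma=\delta_{N}-\frac{2}{3}\rho$. If
the center of $v$ on the blow up of $\PP^{N}$ at $O$ is a point, then
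$\delta_{2}>\delta_{1}$.
\end{lemma}

\begin{proof}
The coordinates of $\partial\in\Theta$ are the functions $\partial x_{i}$. We
have $v(\partial x_{i})\ge v(x_{i})$, with equality for
$\partial=t\,\partial/\partial t$. So $\delta_{1}=\min v(x_{i})$. If the center
on the blow up is a point, then after a linear change of coordinates
$v(x_{i})>\delta_{1}$ for all $i\ge 2$. Then the image of
$t^{-\delta_{1}}\Theta$ modulo $t$ has rank one, so $\delta_{2}>\delta_{1}$.

The form $dx_{1}\wedge\cdots\wedge dx_{N}$ vanishes along $E$ to order
$\sum\delta_{i}-1$, and its quotient by $y^{2}$ generates $\omega_{X}$. Hence
$a(E)+1=\sum_{i=1}^{N}\delta_{i}-\frac{2}{3}v(f)$, which gives the formula
for~$\gamma$.
\end{proof}

Let $\lambda=(\lambda_{1},\ldots,\lambda_{N})$ be independent variables. Let
$\Bbbk$ be the algebraic closure of $\CC(E)(\lambda)$, and let $\KK$ be the
field of Puiseux series in $t$ over $\Bbbk$, which is algebraically closed.
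Identifying the completion of $\OO_{E}$ with $\CC(E)[[t]]$, we embed
$\CC(X)(\lambda)$ into $\KK$. The order in $t$ extends $v$ to $\KK$. The value
of $v$ on a polynomial in $\lambda$ over $\CC(X)$ is the least value of its
coefficients. Put $\partial_{\lambda}=\sum\lambda_{i}\partial_{i}$.

\begin{lemma}
\label{lemma:derivations}
We have $v(\partial_{\lambda}h)\ge v(h)-\delta_{N}$ for all
$h\in\CC(X)(\lambda)$. If $\Delta\in\CC(\lambda)[x]$ is a nonzero polynomial
with $\partial_{\lambda}\Delta=0$, then $v(\Delta)\le\delta_{N-1}\deg\Delta$.
\end{lemma}

\begin{proof}
The derivation $\eta_{i}$ lowers $v$ by at most $\delta_{i}$. Write
$\partial_{\lambda}=\sum c_{i}\eta_{i}$. The $c_{i}$ are linear forms in
$\lambda$ whose matrix is invertible over $\OO_{E}$, so $v(c_{i})=0$. This
proves the first claim. It also shows that each $\partial_{i}$ is a combination
of $\eta_{1},\ldots,\eta_{N-1},\partial_{\lambda}$ with coefficients of
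non-negative value. Thus $v(\partial_{i}\Delta)\ge v(\Delta)-\delta_{N-1}$.
Since $\partial_{\lambda}\partial_{i}\Delta=0$, the second claim follows by
induction on $\deg\Delta$.
\end{proof}

Let $\xi=(x_{1},\ldots,x_{N})$, regarded as a point of $\KK^{N}$, and put
$$
\phi(u)=f(\xi+u\lambda)\in\Bbbk[[t]][u].
$$
The leading coefficient of $\phi$ lies in $\Bbbk^{*}$. The roots of $\phi$ are
simple, because $f$ is square-free and the coordinates of $\xi$ and $\lambda$
are algebraically independent over $\CC$. Choose $p$ such that all roots lie in
$R=\Bbbk[[t^{1/p}]]$. Then
$$
\Sigma=\Spec R[u,\tilde{y}]\big/\big(\tilde{y}^{3}-\phi(u)\big)
$$
is an integral normal surface, and it is a cyclic triple cover of $\Spec R[u]$.
Let $o\in\Sigma$ be the only point over $t=u=0$.

By a \emph{disc} we mean a pair $(b,r)$, where $b\in R$, $v(b)>0$ and
$0<r\in\frac{1}{p}\ZZ$. It defines a divisorial valuation
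$$
v_{b,r}\Big(\sum c_{l}(u-b)^{l}\Big)=\min_{l}\big(v(c_{l})+lr\big)
$$
of $R[u]$. Let $\phi_{b,r}\in\Bbbk[z]$ be the coefficient of the lowest power
of $t$ in $\phi(b+t^{r}z)$. We call the disc \emph{inert} if $\phi_{b,r}$ is
not a cube. In this case $\phi$ is not a cube in the completed fraction field,
so $v_{b,r}$ has only one extension to the function field of $\Sigma$.

Take a $\ZZ_{3}$-equivariant resolution $\tilde{\Sigma}\to\Sigma$ of the point
$o$. We choose it so high that the finitely many valuations used below are
given by curves on $\tilde{\Sigma}$, and the corresponding ideals
$(u-b,t^{r})$ become invertible. On $\QQ$-divisors supported over $o$, the form
$$
\langle A,B\rangle=-\frac{1}{p}\,A\cdot B
$$
is positive definite. If a valuation $\nu$ equals $c\ord_{C}$ for a curve $C$
over $o$, let $\nu(B)$ be $c$ times the coefficient of $C$ in $B$. Define the
divisor $Z_{\nu}$ by
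$$
\langle Z_{\nu},B\rangle=\nu(B)\quad\text{for all }B.
$$
It meets $C$ negatively and the other curves over $o$ trivially, so it is
effective. Let $Z_{b,r}$ be the divisor cut out on $\tilde{\Sigma}$ by the
ideal $(u-b,t^{r})$. If $\nu$ extends $v_{b,r}$, then
\begin{equation}
\label{equation:discs}
Z_{b,r}=\sum_{g\in\ZZ_{3}}Z_{g\nu}
\qquad\text{and}\qquad
\nu(Z_{b',r'})=\min\big(r,r',v(b-b')\big).
\end{equation}
The second equality is clear. For the first, note that the ideal $(u-b,t^{r})$
on $\Spec R[u]$ is resolved by $pr$ blow ups. The last exceptional curve gives
the valuation $p\,v_{b,r}$. A general curve $u=b+ct^{r}$ meets it transversally
in one point and misses the other exceptional curves. By the projection
formula, $\langle Z_{b,r},B\rangle=3\nu(B)$ for every invariant $B$. So the two
sides of the first equality are invariant divisors that have the same product
with every invariant divisor, and they coincide.

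\begin{lemma}
\label{lemma:projection}
The valuation $v_{0,\delta_{N}}$ has an extension $\nu$ such that
$v(M)^{2}\le 3\delta_{N-1}\langle Z_{\nu},Z_{\nu}\rangle$ for every movable
boundary $M$.
\end{lemma}

\begin{proof}
The Taylor expansion
$$
h\longmapsto\sum_{l\ge 0}\frac{t^{l\delta_{N}}\,\partial_{\lambda}^{l}h}{l!}\,z^{l}
$$
is a ring homomorphism on $\CC(X)$. By Lemma~\ref{lemma:derivations}, it takes
$h$ into $t^{v(h)}R[[z]]$. Send $u$ to $t^{\delta_{N}}z$, and send $\tilde{y}$
to the expansion of $y$. This defines a homomorphism of $R$-algebras
$\OO(\Sigma)\to R[[z]]$. It is injective, since it is injective on $R[u]$ and
$\OO(\Sigma)$ is a domain that is finite over $R[u]$. Let $\nu$ be the
restriction of the order in $t$. Then $\nu$ extends $v_{0,\delta_{N}}$. For a
polynomial $g(x,y)$, the function $\tilde{g}=g(\xi+u\lambda,\tilde{y})$ is sent
to the expansion of $g$, so $\nu(\tilde{g})\ge v(g)$.

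Let $M=\frac{1}{k}\MM$. Take two general members of $\MM$, with affine
equations $g_{1}$ and $g_{2}$, and let $\Gamma$ be their scheme-theoretic
intersection. Over the field $\CC(\lambda)$, consider the projection of
$\PP^{N}$ from the point $(0:\lambda)$. This is the generic point of the
hyperplane at infinity, so it does not lie on $\pi(\Gamma)$. We get a finite
morphism $\Gamma\to\PP^{N-1}$, and the push forward of the cycle of $\Gamma$ is
a divisor of degree $3k^{2}$.

The affine part of this $\PP^{N-1}$ is $\Spec\Lambda$, where $\Lambda$ is the
kernel of $\partial_{\lambda}$ in $\CC(\lambda)[x]$. Let $\Delta\in\Lambda$ be
the equation of the push forward. The affine coordinate ring of $\Gamma$ is a
finite Cohen--Macaulay $\Lambda$-module of codimension one. So near the origin
it is the cokernel of a square matrix with determinant $\Delta$. Its tensor
product with $R$ over $\Lambda$ is $\OO(\Sigma)/(\tilde{g}_{1},\tilde{g}_{2})$,
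which therefore has length $p\,v(\Delta)$.

Let $C_{1}$ and $C_{2}$ be general curves in the pencil spanned by
$\tilde{g}_{1}$ and $\tilde{g}_{2}$. Write their total transforms as
$\tilde{C}_{i}+B$, where $B$ is the part supported over $o$. Then
$\nu(B)\ge k\,v(M)$. The intersection number of $C_{1}$ and $C_{2}$ at $o$ is
$\tilde{C}_{1}\cdot\tilde{C}_{2}-B^{2}\ge p\langle B,B\rangle$, where only
points over $o$ are counted. Hence
$$
\langle B,B\rangle\le v(\Delta)\le 3k^{2}\delta_{N-1}
$$
by Lemma~\ref{lemma:derivations}. It remains to apply the Cauchy--Schwarz
inequality $\nu(B)^{2}\le\langle B,B\rangle\langle Z_{\nu},Z_{\nu}\rangle$.
\end{proof}

We now bring in the \L ojasiewicz exponent. By \cite{LeTe08}, the number
$\theta$ is rational, say $\theta=\alpha/\beta$, and
$\mathfrak{m}_{O}^{\alpha}$ lies in the integral closure of
$(\partial_{1}f,\ldots,\partial_{N}f)^{\beta}$. Consequently,
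\begin{equation}
\label{equation:Lojasiewicz}
\min_{i}v\big((\partial_{i}f)(\zeta)\big)\le\theta\min_{i}v(\zeta_{i})
\end{equation}
for every $\zeta\in\KK^{N}$ whose coordinates have positive value.

\begin{lemma}
\label{lemma:critical}
Let $c\in\KK^{*}$ be a root of $\phi'$ with $v(c)>0$. Then
$$
v(\phi(c))<v(f)+v(c)-\rho+1.
$$
\end{lemma}

\begin{proof}
Extend the derivation $\partial/\partial\lambda_{i}$ from $\CC(E)(\lambda)$ to
$\Bbbk$, and then coefficientwise to a derivation $D_{i}$ of $\KK$. It kills
the coordinates of $\xi$ and does not lower $v$. Put $\zeta=\xi+c\lambda$. Then
$$
D_{i}\big(f(\zeta)\big)=\phi'(c)\,D_{i}c+c\,(\partial_{i}f)(\zeta)=c\,(\partial_{i}f)(\zeta).
$$
So $v(\phi(c))\le v(c)+v((\partial_{i}f)(\zeta))$ for every $i$. Next,
$\min v(\zeta_{i})\le\delta_{1}$, because
$\lambda_{j}\zeta_{i}-\lambda_{i}\zeta_{j}=\lambda_{j}x_{i}-\lambda_{i}x_{j}$
has value $\delta_{1}$ for suitable $i\ne j$. Now \eqref{equation:Lojasiewicz}
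gives $v(\phi(c))\le v(c)+\theta\delta_{1}$. Finally,
$\theta\delta_{1}<v(f)-\rho+1$ by the definition of $\rho$.
\end{proof}

Let $s$ be the largest value of $v$ on a root of $\phi$. The next lemma says
that the three sheets of $\Sigma$ are joined not far from the disc $(0,s)$.

\begin{lemma}
\label{lemma:inert}
Suppose that $\rho>0$. Then $\rho\le s\le\delta_{N}$, and for some $q\ge 1$
there are inert discs $(b_{1},r_{1}),\ldots,(b_{q},r_{q})$ such that
$$
v(b_{i})=s,\qquad v(b_{i}-b_{j})=s\ \text{ for }i\ne j,\qquad
s\le r_{i}\le s+q(s-\rho).
$$
\end{lemma}

\begin{proof}
The integer $v(\phi'(0))=\min v(\partial_{i}f)$ is at most
$\lfloor\theta\delta_{1}\rfloor$ by \eqref{equation:Lojasiewicz}. Since
$-\phi'(0)/\phi(0)$ is the sum of the inverse roots of $\phi$, we get
$s\ge\rho$. By Lemma~\ref{lemma:derivations}, the coefficient of $u^{l}$ in
$\phi$ has value at least $v(f)-l\delta_{N}$. So the constant term of $\phi(u)$
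dominates when $v(u)>\delta_{N}$, and $s\le\delta_{N}$.

Put $F(z)=t^{-v(f)}\phi(t^{s}z)$. By the choice of $s$, we have $F\in R[z]$,
its reduction $\bar{F}=\phi_{0,s}$ is not constant, and $\bar{F}(0)\ne 0$. If
$\bar{F}$ is not a cube, take $q=1$ and the disc $(t^{s},s)$. From now on
assume that $\bar{F}$ is a cube, so that all its roots have multiplicity at
least $3$. We shall use twice that if a polynomial over $R$ has nonzero
reduction, then every root of the reduction lifts to a root in $\KK$.

We claim that $s>\rho$. Otherwise $s=\rho$ is an integer, and
$F=\bar{F}+tF_{1}$ with $F_{1}\in\Bbbk[[t]][z]$. A root $z_{0}$ of $\bar{F}$ is
a root of $\bar{F}'$, so it lifts to a root $z_{1}$ of $F'$. Then
$\bar{F}'(z_{1})=-tF_{1}'(z_{1})$, and
$$
v\big(\bar{F}(z_{1})\big)=v(z_{1}-z_{0})+v\big(\bar{F}'(z_{1})\big)\ge 1.
$$
Thus $c=t^{s}z_{1}$ satisfies $\phi'(c)=0$, $v(c)=\rho$ and
$v(\phi(c))\ge v(f)+1$. This contradicts Lemma~\ref{lemma:critical}.

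Let $q$ be the denominator of $s$. Since $s>\rho$, we have $q(s-\rho)\ge 1$.
The coefficients of $\phi$ have integer values, so $\bar{F}$ is a polynomial in
$z^{q}$, and it has at least $q$ distinct nonzero roots. Hence there are roots
$b_{1},\ldots,b_{q}$ of $\phi$ with $v(b_{i})=s$ and $v(b_{i}-b_{j})=s$ for
$i\ne j$.

Let $r_{i}$ be the largest number such that $v(b-b_{i})\ge r_{i}$ for at least
three roots $b$ of $\phi$. It is finite because the roots of $\phi$ are simple,
and $r_{i}>s$ because $\bar{F}$ is a cube. The polynomial $\phi_{b_{i},r_{i}}$
has degree at least $3$ and vanishes at $0$ to order $1$ or $2$. So the disc
$(b_{i},r_{i})$ is inert. Moreover, a root of $\phi_{b_{i},r_{i}}'$ gives a
root $c$ of $\phi'$ with $v(c-b_{i})\ge r_{i}$, and then $v(c)=s$. Every root
$b$ of $\phi$ satisfies $v(c-b)\ge v(b)$, and at least three of them satisfy
$v(c-b)\ge v(b)+r_{i}-s$. Therefore $v(\phi(c))\ge v(f)+3(r_{i}-s)$. By
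Lemma~\ref{lemma:critical},
$$
3(r_{i}-s)<s-\rho+1\le(q+1)(s-\rho),
$$
which implies the required bound on $r_{i}$.
\end{proof}

\begin{lemma}
\label{lemma:norm}
Every extension $\nu$ of $v_{0,\delta_{N}}$ satisfies
$\langle Z_{\nu},Z_{\nu}\rangle\le\delta_{N}-\frac{2}{3}\rho$.
\end{lemma}

\begin{proof}
Let $\nu'$ and $\nu''$ be the images of $\nu$ under the nontrivial elements of
$\ZZ_{3}$; they may be equal to $\nu$. By \eqref{equation:discs},
$$
\delta_{N}=\langle Z_{\nu},Z_{0,\delta_{N}}\rangle
=\langle Z_{\nu},Z_{\nu}\rangle+\nu'(Z_{\nu})+\nu''(Z_{\nu}).
$$
It is enough to show that each of the last two terms is at least $\rho/3$.
Since $Z_{\nu}$ is effective, we may assume that $\rho>0$.

Take the discs of Lemma~\ref{lemma:inert}. Let $\nu_{i}$ be the only extension
of $v_{b_{i},r_{i}}$, and let $C_{i}\subset\tilde{\Sigma}$ be the corresponding
curve. Then $Z_{b_{i},r_{i}}=3Z_{\nu_{i}}$. Put
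$$
Z=\frac{\rho}{qs}\sum_{i=1}^{q}Z_{b_{i},r_{i}}.
$$
By \eqref{equation:discs}, we have $\nu'(Z)=\nu''(Z)=\rho$ and
$$
\nu_{i}(Z)=\frac{\rho}{qs}\big(r_{i}+(q-1)s\big)\le\frac{\rho(2s-\rho)}{s}
\le s=\nu(Z_{b_{i},r_{i}})=\nu_{i}(3Z_{\nu}).
$$
Write $3Z_{\nu}-Z=B^{+}-B^{-}$, where $B^{+}$ and $B^{-}$ are effective and
have no common component. We have just shown that no $C_{i}$ is a component of
$B^{-}$. Hence $\langle Z,B^{-}\rangle=0$, and
$$
\langle B^{-},B^{-}\rangle=\langle B^{+},B^{-}\rangle-3\nu(B^{-})\le 0.
$$
So $B^{-}=0$, that is, $3Z_{\nu}\ge Z$. Applying $\nu'$ and $\nu''$ to this
inequality completes the proof.
\end{proof}

Lemmas~\ref{lemma:deltas} and \ref{lemma:norm} give
$0<\langle Z_{\nu},Z_{\nu}\rangle\le\gamma$. Together with
Lemma~\ref{lemma:projection}, this proves
Proposition~\ref{proposition:inequality}.

\section{Birational superrigidity.}
\label{sec:4}

We now deduce Theorems~\ref{theorem:main} and \ref{theorem:third} from the main
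inequality.

\begin{lemma}
\label{lemma:singular-points}
Let $X$ be a triple space of dimension $N=2m$, and let $O$ be an isolated
singular point of $S$ with $\theta(O)<3m-3$. Then $\pi^{-1}(O)$ is not the
center of a maximal singularity of any movable boundary.
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{sec:3} and put $a=a(E)$, which is an
integer. We have
$$
\lfloor\theta\delta_{1}\rfloor\le(3m-3)\delta_{1}-1
\qquad\text{and}\qquad
\sum_{i=1}^{N-2}\delta_{i}\ge(2m-2)\delta_{1}.
$$
Hence $\gamma\le a+\frac{1}{3}-\delta_{N-1}$. If $\delta_{N-1}\ge 2$, then
Proposition~\ref{proposition:inequality} gives
$$
v(M)\le\sqrt{3\gamma\delta_{N-1}}\le\gamma+\frac{3}{4}\delta_{N-1}
\le a+\frac{1}{3}-\frac{1}{4}\delta_{N-1}<a.
$$
If $\delta_{N-1}=1$, then $0<3\gamma\le 3a-2$, so $a\ge 1$. Since
$(a-1)(a-2)\ge 0$ for every integer $a$, we get
$v(M)^{2}\le 3a-2\le a^{2}$.
\end{proof}

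Let $X$ be as in Theorem~\ref{theorem:third}. The hypothesis implies that
$\dim\Sing(S)\le 2n-4$, so $X$ is a triple space. Suppose that a movable
boundary $M$ has a maximal singularity with center $Z$. Then
$Z\subset\Sing(X)$ by Lemma~\ref{lemma:smooth-points}. Let $P\in Z$ be a
general point, let $m$ be the integer attached to $O=\pi(P)$, and let $L$ be a
general linear subspace of dimension $2m$ through $O$.

The set $L\cap\pi(Z)$ consists of singular points of $S\cap L$, so $O$ is
isolated in it. Hence $2m$ does not exceed the codimension of $Z$. By
Lemma~\ref{lemma:sections}, the restriction of $M$ to $Y=\pi^{-1}(L)$ has a
maximal singularity whose center contains $P$. This center lies in $\Sing(Y)$
by Lemma~\ref{lemma:smooth-points}, so it equals $P$. This contradicts
Lemma~\ref{lemma:singular-points}.

By Lemma~\ref{lemma:criterion}, this completes the proof of
Theorem~\ref{theorem:third}, and hence of Theorem~\ref{theorem:main}.

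\section{Ordinary singular points.}
\label{sec:5}

This section contains the proof of Theorem~\ref{theorem:second}. Part (1) is a
special case of Theorem~\ref{theorem:main}. Let $O=(1:0:\cdots:0)$ be a point
of multiplicity $\mu$ on $S$. If $\mu=3n-1$, then the equation of $X$ is linear
in $x_{0}$, so $X$ is birational to $\PP(1^{2n},n)$. If $\mu=3n$, then $X$ is a
cone over a smooth triple cover of $\PP^{2n-1}$ with trivial canonical class.
This proves (3) and (4).

From now on $\mu=3n-2$. If $S$ has another point of multiplicity $\mu'$, then
its multiplicity along the line through the two points is at least
$\mu+\mu'-3n$. The singularities are isolated, so $\mu'\le 3\le 3n-3$. By
Lemmas~\ref{lemma:smooth-points} and \ref{lemma:singular-points}, the point
$P=\pi^{-1}(O)$ is the only possible center of a maximal singularity. As in the
proof of Lemma~\ref{lemma:criterion}, it follows that $X$ is terminal away from
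$P$.

Let us resolve the point $P$. Blow up $O$, and let $T=\{f_{3n-2}=0\}$ be the
smooth hypersurface cut out on the exceptional divisor $\PP^{2n-1}$ by the
proper transform of $S$. In a chart where $w=0$ is the exceptional divisor,
write $f=w^{3n-2}\tilde{f}$ and $y=w^{n-1}y_{1}$. The normalized triple cover
is given there by
$$
y_{1}^{3}=w\tilde{f},
$$
so it has transversal singularities of type $\mathbb{A}_{2}$ along $T$. Blowing
up $T$ gives a resolution $V\to X$ of the point $P$.

On $V$ there is a chain of divisors $G_{0},G_{1},G_{2},G_{3}$ such that
$w,\tilde{f},y_{1}$ vanish along $G_{i}$ to orders $i$, $3-i$, $1$. Here
$G_{0}$ is the proper transform of the ramification divisor, $G_{1}$ and
$G_{2}$ are $\PP^{1}$-bundles over $T$, and $G_{3}\cong\PP^{2n-1}$. Each
intersection $T_{i}=G_{i-1}\cap G_{i}$ is isomorphic to $T$. Computing the
order of the form $y^{-2}dx_{1}\wedge\cdots\wedge dx_{2n}$, we find
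$$
a(G_{i})+1=2ni+(3-i)-2\big((n-1)i+1\big)=i+1.
$$
In particular, $X$ is terminal. For a movable boundary $M=\frac{1}{k}\MM$, put
$\nu_{i}=\ord_{G_{i}}(M)$, and let $M_{V}$ be the proper transform of $M$ on
$V$.

\begin{lemma}
\label{lemma:only-G1}
If $\nu_{1}\le 1$, then $M$ has no maximal singularities.
\end{lemma}

\begin{proof}
Intersecting $M_{V}$ with general fibers of $G_{1}$ and $G_{2}$, we get
$\nu_{2}\le 2\nu_{1}$ and $\nu_{1}+\nu_{3}\le 2\nu_{2}$. So
$\nu_{3}\le\frac{3}{2}\nu_{2}$, and $\nu_{i}\le i=a(G_{i})$ for $i=1,2,3$.

Suppose that $E$ is a maximal singularity, and let $W$ be its center on $V$.
The inequalities $\nu_{i}\le a(G_{i})$ show that $E$ is exceptional over $V$
and has negative discrepancy for $(V,M_{V})$. Hence $\mult_{W}(M_{V})>1$.

The image of $W$ in $\PP^{2n-1}$ is not a point. Indeed, otherwise
$\delta_{2}>\delta_{1}$ by Lemma~\ref{lemma:deltas}. Since $\theta(O)=3n-3$ and
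$2n-2\ge 2$, this gives $\gamma\le a(E)-\delta_{2n-1}$. Then
Proposition~\ref{proposition:inequality} yields
$\ord_{E}(M)\le\gamma+\frac{3}{4}\delta_{2n-1}<a(E)$.

Let $h$ be the pull back of the hyperplane class under the morphism
$V\to\PP^{2n-1}$ given by the projection from $O$. Near the preimage of $P$ we
have $M_{V}\sim_{\QQ}-\sum_{i=1}^{3}\nu_{i}G_{i}$ and
$$
G_{1}+2G_{2}+3G_{3}\sim-h,\qquad
G_{0}+nG_{1}+(2n-1)G_{2}+(3n-2)G_{3}\sim 0,
$$
the last divisor being that of $y$. Restricting these relations gives
$$
\begin{array}{lll}
\text{on }T_{1}:&G_{0}\sim nh,&G_{1}\sim-h,\\
\text{on }T_{2}:&G_{1}\sim(2n-1)h,&G_{2}\sim-nh,\\
\text{on }G_{3}:&G_{2}\sim(3n-2)h,&G_{3}\sim-(2n-1)h.
\end{array}
$$
So the class of $M_{V}$ restricts to $T_{1}$, $T_{2}$ and $G_{3}$ as the
multiple of $h$ with coefficient
$$
\nu_{1},\qquad n\nu_{2}-(2n-1)\nu_{1}\le\nu_{1},\qquad
(2n-1)\nu_{3}-(3n-2)\nu_{2}\le\frac{\nu_{2}}{2}\le\nu_{1}
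$$
respectively. In particular, $M_{V}|_{G_{3}}$ has degree at most $1$, and
$W\not\subset G_{3}$.

Thus the generic point of $W$ lies in $G_{i}\setminus T_{i+1}$ for $i=1$ or
$i=2$. This open set is the total space of the line bundle $\OO_{T}(l)$ with
zero section $T_{i}$, where $l=n$ or $l=2n-1$. A general member of the proper
transform of $\MM$ cuts out on it a divisor
$$
\sum_{j=0}^{d}g_{j}z^{j}=0,\qquad g_{j}\in H^{0}\big(\OO_{T}(\beta-jl)\big),
\qquad g_{d}\ne 0,
$$
where $z$ is the fiber coordinate and $\beta\le k$. The image of $W$ in $T$ has
positive dimension, so $g_{d}$ has multiplicity at most $\beta-dl$ along it by
Theorem~\ref{theorem:Pukhlikov}. Differentiating $d$ times in $z$, we see that
the divisor has multiplicity at most $d+\beta-dl\le k$ along $W$. This
contradicts $\mult_{W}(M_{V})>1$.
\end{proof}

\begin{lemma}
\label{lemma:divisible}
If $f_{3n-2}$ divides $f_{3n-1}$, then $\nu_{1}\le 1$ for every movable
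boundary.
\end{lemma}

\begin{proof}
After a linear change of $x_{0}$, we have $f_{3n-1}=0$. For $b\in\CC^{2n}$ with
$b\ne 0$ and $f_{3n-2}(b)=0$, and for $c$ with $c^{3}=f_{3n}(b)$, the points
$(x_{0}:ub:u^{n}c)$ form a curve $C\subset X$. It is mapped by $\pi$
isomorphically onto a line through $O$. Its proper transform $C_{V}$ satisfies
$(G_{1}+2G_{2}+3G_{3})\cdot C_{V}=1$, so it meets $G_{1}$ once and misses
$G_{2}$ and $G_{3}$. These curves sweep out a divisor. Hence
$1-\nu_{1}=M_{V}\cdot C_{V}\ge 0$ for a general one.
\end{proof}

So in this case $X$ is birationally superrigid and $\Bir(X)$ is finite, by
Lemmas~\ref{lemma:only-G1} and \ref{lemma:criterion}. Assume now that
$f_{3n-2}$ does not divide $f_{3n-1}$. Forgetting $x_{0}$ gives a map
$X\dashrightarrow\PP(1^{2n},n)$ of degree $2$. Its Galois involution $\iota$ is
given by
$$
x_{0}\longmapsto-x_{0}-\frac{f_{3n-1}}{f_{3n-2}}.
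$$

\begin{lemma}
\label{lemma:untwisting}
The proper transform of $\MM$ under $\iota$ lies in $|k'H|$, where
$k'=k-(3n-2)(\nu_{1}-1)k$.
\end{lemma}

\begin{proof}
Let $Q$ be the divisor $f_{3n-2}=0$ on $X$. The fibers of the projection
$X\dashrightarrow\PP^{2n-1}$ are curves, so every component of $Q$ dominates
$T$. Over the generic point of $T$, the divisor $Q$ is given by
$x_{0}=(y^{3}-f_{3n})/f_{3n-1}$. Therefore $Q$ is reduced and irreducible, and
$\CC(Q)$ is generated by $y/x_{1}^{n}$ and the ratios $x_{i}/x_{1}$, $i\ge 1$.

The involution $\iota$ is a graded automorphism of the homogeneous coordinate
ring of $X$ localized at $f_{3n-2}$, and $\ord_{Q}(\iota^{*}x_{0})=-1$. The
valuation $v'=\ord_{Q}\circ\,\iota^{*}$ of $\CC(X)$ satisfies
$v'(x_{i}/x_{0})=1$ for all $i\ge 1$. Thus $v'(G_{1}+2G_{2}+3G_{3})=1$, so
$v'(G_{1})=1$, and $x_{1}/x_{0}$ is a local equation of $G_{1}$ at the generic
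point of the center of $v'$ on $V$. The functions $y/x_{1}^{n}$ and
$x_{i}/x_{1}$ are regular there, and their residues generate a field of
transcendence degree $2n-1$. Hence $v'=\ord_{G_{1}}$.

It follows that $\ord_{Q}(\iota^{*}g)=\ord_{G_{1}}(g/x_{0}^{k})-k$ for every
form $g$ of degree $k$. So the proper transform of $\MM$ is cut out by the
forms $\iota^{*}g/f_{3n-2}^{k\nu_{1}-k}$, where $g$ runs over the equations of
the members of $\MM$. These forms have degree $k'$.
\end{proof}

Taking $\MM=|H|$, we get $k'=3n-1$, so $\iota$ is not biregular. Now let $\MM$
be arbitrary. If $\nu_{1}>1$, then $k'<k$. Applying $\iota$ again raises the
degree back to $k$, so $\nu_{1}<1$ for the transformed system. By
Lemma~\ref{lemma:only-G1}, at least one of the systems $\MM$ and $\iota(\MM)$
has no maximal singularities. Applying Theorem~\ref{theorem:Noether-Fano} to
$\psi$ and to $\psi\circ\iota$, we conclude that $X$ is birationally rigid and
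that $\Bir(X)$ is generated by $\Aut(X)$ and $\iota$. As in
Lemma~\ref{lemma:criterion}, the group $\Aut(X)$ is finite.

An automorphism of $X$ preserves $|H|=|-K_{X}|$. Hence it preserves the
ramification divisor $y=0$, and its action on $\PP^{2n}$ fixes $O$, the only
point of multiplicity $3n-2$ on $S$. So it descends to $\PP(1^{2n},n)$ and
commutes with $\iota$. Therefore $\Bir(X)\cong\Aut(X)\times\ZZ_{2}$, which
completes the proof of Theorem~\ref{theorem:second}.

\section{The proof of Theorems~\ref{theorem:fourth} and \ref{theorem:fifth}.}
\label{sec:6}

We need two facts about a proper ideal
$\mathfrak{a}\subset\CC[x_{1},\ldots,x_{r}]$ that vanishes only at the origin.
Let $e_{0}=1,e_{1},\ldots,e_{r}$ be its mixed multiplicities with the maximal
ideal. Thus $e_{1}$ is the order of $\mathfrak{a}$, and $e_{r}$ is its Samuel
multiplicity. Demailly and Pham proved in \cite{DePh14} that
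$\lct(\mathfrak{a})\ge\sum_{j=1}^{r}e_{j-1}/e_{j}$. By the inequality of
arithmetic and geometric means,
\begin{equation}
\label{equation:Demailly-Pham}
\lct(\mathfrak{a})\ge\frac{1}{e_{1}}+(r-1)\Big(\frac{e_{1}}{e_{r}}\Big)^{1/(r-1)}
\ge\frac{r}{e_{r}^{1/r}}.
\end{equation}

\begin{lemma}
\label{lemma:interpolation}
If polynomials of degree less than $d$ span $\CC[x]/\mathfrak{a}$, then
$e_{r}\le d^{r}$.
\end{lemma}

\begin{proof}
The ideal contains polynomials $x_{i}^{d}+h_{i}$ with $\deg h_{i}<d$, for
$i=1,\ldots,r$. They define a complete intersection of length $d^{r}$.
\end{proof}

Let $X$ be as in Theorem~\ref{theorem:fourth}; it is a triple space. Suppose
that a movable boundary $M$ has a maximal singularity. Its center lies in
$\Sing(X)$, so its codimension is at least $2n-\sigma$. Apply
Lemma~\ref{lemma:sections} with $r=2n-\sigma-2$. We get a singular point $P$
and a section $Y=\pi^{-1}(L)$ through $P$ such that $(Y,M_{Y})$ is not log
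canonical at $P$. The variety $Y$ is smooth away from $P$, and
$K_{Y}\sim(\sigma+1)H$.

\begin{lemma}
\label{lemma:doubling}
The pair $(Y,2M_{Y})$ is log canonical outside a finite set.
\end{lemma}

\begin{proof}
Consider the cover $\tau:\hat{X}\to X$ from Section~\ref{sec:2}. A general
linear section $W\subset\hat{X}$ of codimension $\sigma+1$ is smooth. By
Theorems~\ref{theorem:smooth} and \ref{theorem:Pukhlikov}, the pair
$(W,2\tau^{*}(M)|_{W})$ is log canonical outside a set of dimension at most
$1$. So $(\hat{X},2\tau^{*}(M))$ is log canonical outside a set of dimension at
most $\sigma+2$. The same holds for $(X,2M)$, because $K_{\hat{X}}$ is the pull
back of $K_{X}+\frac{n-1}{n}\{y=0\}$. The claim now follows from the Bertini
theorem.
\end{proof}

Hence there is a divisor over $Y$ with center $P$ whose valuation $v$ and log
discrepancy $A_{Y}$ satisfy $v(M_{Y})>A_{Y}$. Let $A_{L}$ be the log
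discrepancy of the restriction of $v$ to $\CC(L)$, so that
$A_{Y}=A_{L}-\frac{2}{3}v(f)$. The next two lemmas contradict each other.

\begin{lemma}
\label{lemma:upper}
We have $A_{Y}<\frac{\sigma+4}{r}A_{L}$.
\end{lemma}

\begin{proof}
Let $\mathcal{J}$ be the multiplier ideal of $(Y,(2-\epsilon)M_{Y})$ for a
small $\epsilon>0$. Then
$$
v(\mathcal{J})>(2-\epsilon)v(M_{Y})-A_{Y}>A_{Y}.
$$
By Lemma~\ref{lemma:doubling}, the ideal $\mathcal{J}$ defines a finite
subscheme, and this subscheme contains $P$. The Nadel vanishing theorem (see
\cite{La04}) gives $H^{1}(\mathcal{J}\otimes\OO_{Y}((\sigma+3)H))=0$. Since
$\sigma+3<n$, all sections of $\OO_{Y}((\sigma+3)H)$ come from $L$. So
polynomials of degree at most $\sigma+3$ in affine coordinates on $L$ span
$\OO_{Y,P}/\mathcal{J}_{P}$.

Let $\mathfrak{a}$ be the kernel of the map
$\CC[x_{1},\ldots,x_{r}]\to\OO_{Y,P}/\mathcal{J}_{P}$. By
Lemma~\ref{lemma:interpolation} and \eqref{equation:Demailly-Pham}, we have
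$\lct(\mathfrak{a})\ge r/(\sigma+4)$. Therefore
$A_{Y}<v(\mathfrak{a})\le\frac{\sigma+4}{r}A_{L}$.
\end{proof}

\begin{lemma}
\label{lemma:lower}
We have $A_{Y}\ge\frac{\sigma+4}{r}A_{L}$.
\end{lemma}

\begin{proof}
Put $c=\frac{2n}{3(n-\sigma-3)}$, and let $\mathfrak{m}$ be the ideal of the
point $\pi(P)$. The pairs $(\PP^{2n},cS)$ and $(\PP^{2n},\mathfrak{m}^{2n})$
are log canonical. So is their convex combination with weights $\frac{r}{2n}$
and $\frac{\sigma+2}{2n}$. In it we may replace $\mathfrak{m}^{\sigma+2}$ by
the sum of $\sigma+2$ general hyperplanes through $\pi(P)$. By adjunction, the
pair $(L,\frac{rc}{2n}S|_{L})$ is log canonical. Hence
$$
A_{Y}=A_{L}-\frac{2}{3}v(f)\ge\Big(1-\frac{2(n-\sigma-3)}{r}\Big)A_{L}
=\frac{\sigma+4}{r}A_{L}.\qedhere
$$
\end{proof}

Thus there are no maximal singularities, and Theorem~\ref{theorem:fourth}
follows from Lemma~\ref{lemma:criterion}.

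We turn to Theorem~\ref{theorem:fifth}. By Theorem~\ref{theorem:main} we may
assume that $S$ is singular, and then $n\ge 19$. It remains to check the
hypothesis of Theorem~\ref{theorem:fourth} with $\sigma=0$.

\begin{lemma}
\label{lemma:multiplicity}
Suppose that $n\ge 19$ and that $S$ has isolated singularities of multiplicity
at most $(n-3)/8$. Then $\lct(\PP^{2n},S)\ge\frac{2n}{3n-9}$.
\end{lemma}

\begin{proof}
Suppose not. Since $\frac{2n}{3n-9}<1$, there is a divisorial valuation $v$
centered at a singular point $O$ of $S$ whose log discrepancy $A$ satisfies
$v(f)>\frac{3n-9}{2n}A$. For a small $\epsilon>0$, the multiplier ideal of
$(\PP^{2n},(1-\epsilon)S)$ defines a finite subscheme. Let $\mathfrak{b}$ be
its component at $O$. Then
$$
v(\mathfrak{b})>(1-\epsilon)v(f)-A>\frac{n-9}{2n}A.
$$
Since $K_{\PP^{2n}}+S$ has degree $n-1$, Nadel vanishing shows that polynomials
of degree less than $n$ span $\CC[x]/\mathfrak{b}$. So the Samuel multiplicity
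of $\mathfrak{b}$ is at most $n^{2n}$ by Lemma~\ref{lemma:interpolation}.

Put $\mathfrak{a}=\mathfrak{b}^{3n-9}+(f^{n-9})$ and $d=n(3n-9)$. Then
$v(\mathfrak{a})>\frac{(3n-9)(n-9)}{2n}A$, so
$$
d\cdot\lct(\mathfrak{a})<\frac{2n^{2}}{n-9}=2n+\frac{18n}{n-9}.
$$
On the other hand, the ideal $\mathfrak{a}$ has $e_{2n}\le d^{2n}$ and
$e_{1}\le(n-9)(n-3)/8$. Hence the number $\kappa=d/e_{1}$ satisfies
$\kappa\ge\frac{24n}{n-9}>24$, and in particular $1+\ln\kappa\le\kappa/4$. By
\eqref{equation:Demailly-Pham},
$$
d\cdot\lct(\mathfrak{a})\ge\kappa+(2n-1)\kappa^{-1/(2n-1)}
\ge 2n+\kappa-1-\ln\kappa\ge 2n+\frac{3}{4}\kappa\ge 2n+\frac{18n}{n-9}.
$$
The two estimates are incompatible.
\end{proof}

This completes the proof of Theorem~\ref{theorem:fifth}.

\end{document}
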